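\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[The sharp range of weights for $L^2$-critical NLS]
{Scattering in weighted $L^2$ for $L^2$-critical NLS holds exactly for
weights of order less than $\frac72+\frac4d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions of the $L^2$-critical nonlinear Schr\"odinger equation on $\R^d$
are known to scatter in $L^2$, provided in the focusing case that the mass is
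below that of the ground state. By a theorem of Blue and Colliander, data with
$\langle x\rangle^su_0\in L^2$ and $s\le1$ scatter in the same weighted space.
For $d\ge3$ the nonlinearity is not smooth, and the fractional chain rule
extends this only to $s<1+\frac4d$. We prove that, in every dimension $d\ge3$,
weighted scattering holds for all $s<\frac72+\frac4d$, with uniform bounds, and
fails for all $s\ge\frac72+\frac4d$. The same number is the exact threshold for
global well-posedness and scattering in $H^s$.
\end{abstract}

\maketitle

\section{Introduction}

We study solutions $u:\R\times\R^d\to\C$ of the $L^2$-critical nonlinear
Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=\lambda F(u),\\
u(0,x)=u_0(x),
\end{cases}
\qquad F(z)=|z|^{p-1}z,\quad p=1+\frac4d .
\end{equation}
Here $\lambda=1$ is the \emph{defocusing} case and $\lambda=-1$ is the
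\emph{focusing} case. Throughout, $m$ is a fixed positive number. In the
focusing case we require $m<\|Q\|_{L^2}$, where $Q$ is the ground state, the
positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$. The weighted space
$H^{0,s}$ has norm $\|\langle x\rangle^sf\|_{L^2}$, and $u$ is said to
\emph{scatter in $H^{0,s}$} if its profile $e^{-it\Delta}u(t)$ converges in
$H^{0,s}$ as $t\to\pm\infty$.

For the defocusing problem on $\R^2$ and $s>\frac35$, Bourgain \cite{Bourgain}
obtained global solutions from data in either $H^s$ or $H^{0,s}$. Blue and
Colliander \cite{BC} showed that the two kinds of result are linked in all
dimensions: for $s\le1$, global well-posedness in $H^s$ implies global
existence and scattering in $H^{0,s}$. Their hypothesis has since been proved
by Dodson \cite{Dodson1,Dodson2}, who established global well-posedness and
scattering in $L^2$; see \cite{KVZ} for the earlier radial theory. For weighted
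scattering with other powers, see \cite{HO,GOV} and the recent papers
\cite{BFGV,GSWY}, which treat weights of order at most one.

What remains is to decide how large $s$ can be. For $d=1,2$ the nonlinearity is
a polynomial, and persistence of regularity gives all $s$. \emph{From now on
$d\ge3$}, so that $F$ is not smooth at the origin. The usual persistence
argument, based on the fractional chain rule, then applies for $s<p$. Kato
\cite{Kato} reached $H^2$ by differentiating the equation in time rather than in
space, and Pecher \cite{Pecher} and others developed fractional versions of
this idea. The best result known to us is due to Pineau and Taylor \cite{PT}.
For \eqref{NLS}, it gives local well-posedness in $H^s$ when
\begin{equation}\label{PTrange}
0<s<\min\Big(p+\frac52,\,2p+1\Big)=\min\Big(\frac72+\frac4d,\,3+\frac8d\Big),
\end{equation}
and ill-posedness when $s\ge p+\frac52$. There is a gap when $p<\frac32$, that
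is, when $d\ge9$, and the sharp threshold for such powers is posed as an open
question in \cite{PT}. Moreover, a local $H^s$ theory does not settle the
weighted problem in any dimension. The pseudoconformal transform sends
$H^{0,s}$ data to $H^s$ data \emph{at time $-\infty$}, so one needs $H^s$ bounds
which are uniform on an infinite time interval.

This paper proves such bounds, for large data and in the whole range below
\[
s_*=p+\frac52=\frac72+\frac4d .
\]

\begin{theorem}\label{main}
Let $d\ge3$, let $\|u_0\|_{L^2}\le m$, and let $u$ be the global $L^2$ solution
of \eqref{NLS}.
\begin{enumerate}
\item If $0<s<s_*$ and $u_0\in H^{0,s}$, then
$e^{-it\Delta}u(t)\in H^{0,s}$ depends continuously on
$(t,u_0)\in\R\times H^{0,s}$, and
\[
\sup_{t\in\R}\big\||x|^se^{-it\Delta}u(t)\big\|_{L^2}
\le C(d,s,m)\,\big\||x|^su_0\big\|_{L^2}.
\]
There are $u_\pm\in H^{0,s}$ with
\[
\lim_{t\to\pm\infty}\|e^{-it\Delta}u(t)-u_\pm\|_{H^{0,s}}=0,
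\]
and the maps $u_0\mapsto u_\pm$ are homeomorphisms of
$\{f\in H^{0,s}:\|f\|_{L^2}\le m\}$.
\item The same statements hold with $H^s$ and $|\nabla|^s$ in place of
$H^{0,s}$ and $|x|^s$.
\item If $u_0=\varepsilon x_1e^{-|x|^2}$ with $\varepsilon>0$ small, then there
is a dense set of times $t\in\R$ at which $u(t)\notin H^{s_*}_{loc}$ and
$e^{-it\Delta}u(t)\notin H^{0,s_*}$. Hence, for every $s\ge s_*$, this solution
scatters neither in $H^{0,s}$ nor in $H^s$.
\end{enumerate}
\end{theorem}

No smoothness of $u_0$ is assumed in part (1). For $d\ge9$, part (2) goes
beyond \eqref{PTrange} even locally in time, and it answers the question of
\cite{PT} for the $L^2$-critical powers.

Several ideas in the proof come from earlier work. Following
\cite{Kato,Pecher,PT}, we estimate time regularity by Strichartz estimates and
recover spatial regularity from the equation. Pineau and Taylor, building on
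\cite{BM,Oswald}, observed that $F(u)$ can have almost $p+\frac1\rho$
derivatives in $L^\rho$, that this leads to the number $p+\frac52$, and that
dual Strichartz exponents $\rho<2$ are advantageous. Lemma \ref{third} is a
variant of their composition estimate. The use of odd data to destroy
regularity is from \cite{CDW,PT}, and the passage from $H^s$ to $H^{0,s}$ is the
idea of \cite{BC}.

There are two new ingredients. First, we split a difference of $F(u)$ into a
linear term and a remainder which has \emph{more} regularity than was assumed of
$u$. This permits a bootstrap on the whole time axis, for large data, without
time cutoffs. Second, in high dimensions we use the equation inside the
nonlinear estimate: where $u$ is small and $\partial_tu$ is not, some
$\partial_j^2u$ is not small either. After an average in $x_j$, this gives the
regularity which is missing from \eqref{PTrange}.

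The rest of the introduction recalls the $L^2$ theory, some function spaces,
and the pseudoconformal transform. Section \ref{s2} contains the nonlinear
estimates. Part (2) of Theorem \ref{main} is proved in Section \ref{s3}, and
parts (1) and (3) are proved in Section \ref{s4}.

We use the exponents
\begin{gather*}
q=p+1=\frac{2(d+2)}d,\qquad a=\frac qp=q',\qquad
\gamma=\min\Big(p,\frac32\Big),\\
s_-=p+2+\frac1q,\qquad s_+=p+2+\frac1a,\qquad \kappa=\frac{s_*}{s_-}.
\end{gather*}
They satisfy
\begin{equation}\label{exponents}
s_\pm=s_*\pm\frac1{d+2},\qquad \frac{s_+}{s_-}=2\kappa-1,\qquad
1<\kappa<\gamma .
\end{equation}
For functions of space-time, $L^\rho=L^\rho(\R^{1+d})$,
$L^\rho(I)=L^\rho(I\times\R^d)$, $L^\infty L^\rho=L^\infty_tL^\rho_x$, and
$S=L^\infty L^2\cap L^q$. We write $\delta_hv(t)=v(t+h)-v(t)$ for the difference
in the first variable, and $\delta_{j,h}$ for the difference in $x_j$. The
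lemmas of Sections \ref{s2} and \ref{s3} are quantitative: the norms and
constants in their conclusions are bounded in terms of $d$, $m$, the exponents,
and bounds for the norms and constants in their hypotheses.

\subsection{Global well-posedness theory in $L^2$}

A solution is a function in $C_tL^2_x\cap L^q_{t,loc}L^q_x$ which satisfies
Duhamel's formula. Solutions are unique and conserve the $L^2$ norm
\cite{Cazenave}. The following theorem is due to Dodson
\cite{Dodson1,Dodson2}. For the uniformity of the bound, see also
\cite[Section 3]{Tao}.

\begin{theorem}[$L^2$ global well-posedness]\label{dodson}
If $\|u_0\|_{L^2}\le m$, then the solution of \eqref{NLS} is global and
$\|u\|_{L^q}\le C(d,m)$.
\end{theorem}

From now on, all solutions have $L^2$ norm at most $m$. The Strichartz
estimates enter only through the next lemma.

\begin{lemma}\label{linear}
Let $V\in L^q$ and $w\in C_tL^2_x\cap L^q$. Suppose that for every interval $I$,
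\[
\|(i\partial_t+\Delta)w\|_{L^a(I)}\le\|V\|_{L^q(I)}^{p-1}\|w\|_{L^q(I)}+B .
\]
Then $\|w\|_S\le C(\|V\|_{L^q})(\|w(t_0)\|_{L^2}+B)$ for every $t_0\in\R$.
\end{lemma}

\begin{proof}
For $t_1\in\overline I$, the Strichartz estimate \cite{Cazenave} bounds the $S$
norm of $w$ on $I$ by
$C\|w(t_1)\|_{L^2}+C\|(i\partial_t+\Delta)w\|_{L^a(I)}$. Divide $\R$ into a
bounded number of intervals on which $C\|V\|_{L^q(I)}^{p-1}\le\frac12$, and
apply the estimate on each in turn.
\end{proof}

In particular, any two solutions satisfy
\begin{equation}\label{lip}
\|u-\tilde u\|_S\lesssim\|u(t_0)-\tilde u(t_0)\|_{L^2}.
\end{equation}
Since $F(u)\in L^a$, the profile $e^{-it\Delta}u(t)$ extends to a continuous
function from $[-\infty,\infty]$ to $L^2$. Every $f$ in
$B_m=\{f:\|f\|_{L^2}\le m\}$ is the profile at time $t_0$ of exactly one
solution. For $t_0=\pm\infty$, existence follows from the usual contraction
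argument near $t_0$ and Theorem \ref{dodson}, and uniqueness follows from
\eqref{lip}. Let
\[
\W(t,t_0):B_m\to B_m,\qquad t,t_0\in[-\infty,\infty],
\]
send the profile at time $t_0$ to the profile at time $t$. Then
$\W(t,t_1)\W(t_1,t_0)=\W(t,t_0)$, and by \eqref{lip} these maps are uniformly
Lipschitz in $L^2$. It follows that $\W(t,t_0)f$ is jointly continuous in
$(t,t_0,f)$ for the $L^2$ topology.

\subsection{Space-time regularity}

Fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Let $P_{\le N}$
be the spatial Fourier multiplier with symbol $\prod_j\chi(\xi_j/N)$, and let
$P_N=P_{\le2N}-P_{\le N}$. Let $\Pi_r$ be the space-time multiplier with symbol
$\chi(r^2\omega)\prod_j\chi(r\xi_j)$, where $\omega$ is dual to $t$.

\begin{definition}
Let $s>0$, and let $Y$ be $L^\rho$ or $L^\infty L^\rho$. The space
$\Lambda^s(Y)$ has norm
\[
\|v\|_Y+\sup_{0<r\le1}r^{-s}\|v-\Pi_rv\|_Y .
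\]
The \emph{dyadic pieces} of $v$ are $v_0=\Pi_1v$ and
$v_n=(\Pi_{2^{-n}}-\Pi_{2^{1-n}})v$ for $n\ge1$. They satisfy
$\|v_n\|_Y\lesssim2^{-ns}\|v\|_{\Lambda^s(Y)}$.
\end{definition}

These are parabolic Besov spaces, and we use three standard facts about them.
The first is the characterization by differences \cite[Section 6.2]{BL}, applied
in one variable at a time; its proof needs only the translation invariance of
the norm. The others follow from Bernstein's inequalities for the dyadic pieces.
\begin{enumerate}
\item[(B1)] For any integer $k>s/2$, an equivalent norm on $\Lambda^s(Y)$ is
\[
\|v\|_Y+\sup_{0<h\le1}h^{-s/2}\|\delta_h^kv\|_Y+\sup_{N\ge1}N^s\|P_Nv\|_Y .
\]
If $s<3$, the last term may be replaced by
$\sum_j\sup_{0<h\le1}h^{-s}\|\delta_{j,h}^3v\|_Y$.
\item[(B2)] If $s>2$, then $\partial_t$ and $\partial_j^2$ map $\Lambda^s(Y)$ to
$\Lambda^{s-2}(Y)$. If $s<4$ and $r\le1$, then
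$\|\partial_t^2\Pi_rv\|_Y\lesssim r^{s-4}\|v\|_{\Lambda^s(Y)}$.
\item[(B3)] If $s>2/p$, then
\[
\Lambda^s(L^q)\subset\Lambda^{s-2/p}(L^{pq}),\qquad
\Lambda^s(L^\infty L^2)\subset\Lambda^{s-2/p}(L^\infty L^{2p}).
\]
If $n\ge q$ and $(d+2)(\frac1q-\frac1n)<s$, then $\Lambda^s(L^q)\subset L^n$.
\end{enumerate}

\subsection{The pseudoconformal transform and profiles}

For $t>0$ and $\tau=-1/t$, the pseudoconformal transform of $u$ is
\begin{equation}\label{pc}
v(\tau,y)=t^{d/2}e^{-it|y|^2/4}u(t,ty).
\end{equation}
It preserves the $L^2_x$ and $L^q$ norms, and it takes solutions on $(0,\infty)$
to solutions on $(-\infty,0)$ \cite{BC,Cazenave}. Define the unitary map
\[
\G f(y)=(4\pi i)^{-d/2}\int e^{-iy\cdot x/2}f(x)\,dx .
\]
It satisfies $\||\nabla|^s\G f\|_{L^2}=2^{-s}\||x|^sf\|_{L^2}$. Inserting the
kernel of $e^{it\Delta}$ into \eqref{pc} gives
$e^{-i\tau\Delta}v(\tau)=\G e^{-it\Delta}u(t)$. Therefore
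\begin{equation}\label{conj}
\G\,\W(t,t_0)=\W(-1/t,-1/t_0)\,\G,\qquad t,t_0\in[0,\infty],
\end{equation}
where $-1/0=-\infty$ and the endpoint cases follow by continuity in $L^2$.
Identities of this kind appear in \cite{BC,CO,Tao}. Negative times are reached
through the time reversal symmetry
\begin{equation}\label{reverse}
\W(-t,-t_0)\bar f=\overline{\W(t,t_0)f}.
\end{equation}

\section{Differences of the nonlinearity}\label{s2}

The aim of this section is to estimate differences of $F(f)$ beyond the H\"older
exponent of $F$. The equation is not used. In Subsection \ref{ss21} we work in
one variable, which suffices for $d\le11$. In Subsection \ref{ss22} we work in
the two variables $(t,x_j)$, which is needed for $d\ge12$.

In both cases a function is compared with polynomials at two scales, and the
comparison is iterated in the manner of Campanato \cite{Campanato}.

\begin{lemma}\label{iterate}
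Let $\Psi\ge0$ be bounded on $(0,1]$. Suppose that, for all small $\theta>0$ and
all $\ell\in(0,1]$,
\[
\Psi(\theta\ell)\le C\theta^\alpha\Psi(\ell)+C_\theta\ell^\beta .
\]
If $0<\nu<\alpha$ and $\nu\le\beta$, then $\Psi(\ell)\lesssim\ell^\nu$. The same
is true if $\ell$ and $\theta$ are restricted to powers of two.
\end{lemma}

\begin{proof}
Fix $\theta$ with $C\theta^{\alpha-\nu}\le\frac12$. Then
$\psi(\ell)=\ell^{-\nu}\Psi(\ell)$ is bounded on $(\theta,1]$ and satisfies
$\psi(\theta\ell)\le\frac12\psi(\ell)+C_\theta\theta^{-\nu}$.
\end{proof}

\subsection{Differences in one variable}\label{ss21}

Let $f=f(x,y)$, where $x\in\R$ is the variable in which $\delta_h$ acts and
$y\in\R^n$ is a parameter. At each point put
\begin{gather*}
M=M_h(f)=\max_{0\le l\le3}|f(x+lh)|,\qquad
D_k=\max_{0\le l\le3-k}|\delta_h^kf(x+lh)|,\\
K_h(f)=M^p\big[(D_1/M)^3+(D_2/M)^{3/2}\big],
\end{gather*}
with $K_h(f)=0$ where $M=0$. Note that $K_h(f)\lesssim M^p$, and recall that
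$1<p\le\frac73$.

\begin{lemma}\label{third}
\begin{enumerate}
\item Pointwise, $|\delta_h^3F(f)|\lesssim M_h(f)^{p-1}|\delta_h^3f|+K_h(f)$.
\item Let $1<\rho<\infty$ and $0<\sigma<3$. Suppose that
$f\in L^{p\rho}(\R^{1+n})$ and $\|\delta_h^3f\|_{L^{p\rho}}\lesssim h^\sigma$ for
$0<h\le1$. If
\[
0<\nu\le\gamma\sigma\quad\text{and}\quad\nu<\min\Big(3,p+\frac1\rho\Big),
\]
then $\|K_h(f)\|_{L^\rho}\lesssim h^\nu$ for $0<h\le1$.
\end{enumerate}
\end{lemma}

\begin{remark}
Since $\gamma>1$, the exponent $\nu$ may exceed $\sigma$. This is the gain which
drives the bootstrap in Section \ref{s3}.
\end{remark}

\begin{proof}
If $D_1\ge M/100$, then $K_h(f)\gtrsim M^p$ and (1) is trivial. Otherwise, let
$z$ be the cubic polynomial with $z(l)=f(x+lh)$ for $l=0,1,2,3$. By Newton's
interpolation formula, $|z|\sim M$ and $|z^{(k)}|\lesssim D_k$ on $[0,3]$. Thus
\[
|\delta_h^3F(f)|\le\sup_{[0,3]}|(F\circ z)'''|
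\lesssim M^{p-1}D_3+M^{p-2}D_1D_2+M^{p-3}D_1^3 .
\]
Young's inequality bounds the middle term by $K_h(f)$. This proves (1).

For (2), fix $\alpha$ with $\max(p,\nu)<\alpha<\min(3,p+\frac1\rho)$.

\emph{Step 1: stability.} For any $f$ and $g$,
\begin{equation}\label{Kstable}
K_h(f)\lesssim K_h(g)+M_h(f)^{p-\gamma}M_h(f-g)^\gamma .
\end{equation}
Indeed, write $M=M_h(f)$ and $e=M_h(f-g)$. If $e\ge M/2$, use
$K_h(f)\lesssim M^p$. If $e<M/2$, then $M_h(g)\sim M$, and $D_1$ and $D_2$ change
by at most $4e$ when $f$ is replaced by $g$. So
$K_h(f)\lesssim K_h(g)+M^p(e/M)^{3/2}$, and \eqref{Kstable} follows because
$\gamma\le\frac32$.

\emph{Step 2: polynomials.} We claim that for every complex polynomial $P$ of
degree at most two, and all $0<\theta\le1$,
\begin{equation}\label{Kpoly}
\|K_\theta(P)\|_{L^\rho(0,1)}\lesssim\theta^\alpha\|K_1(P)\|_{L^\rho(0,1)} .
\end{equation}
Let $A_k=\sup_{[0,4]}|P^{(k)}|$. By equivalence of norms on polynomials,
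\[
K_1(P)(x)\sim X:=A_0^{p-3}A_1^3+A_0^{p-3/2}A_2^{3/2},\qquad x\in[0,1].
\]
If $A_1\le A_0/8$, then $|P|\sim A_0$ on $[0,4]$. Hence
$K_\theta(P)\lesssim\theta^3X$ on $[0,1]$, which gives \eqref{Kpoly}.

If $A_1>A_0/8$, then $X\gtrsim A_0^p$ and $P$ is not constant. Let $\mathcal Z$
be its set of complex zeros, and for $x\in[0,1]$ let
$D=\theta+\dist(x,\mathcal Z)$. Since $|P|+|P'|\lesssim A_0$ on bounded subsets
of $\C$, we have $M_\theta(P)\lesssim A_0D$. We also have
\[
K_\theta(P)\lesssim M_\theta(P)^p(\theta/D)^3 .
\]
This is trivial when $D\le10\theta$. When $D>10\theta$, it follows by factoring
$P$, which shows that $|P^{(k)}|\lesssim|P(x)|D^{-k}$ on $[x,x+3\theta]$. Since
$\theta\le D$ and $p<\alpha<3$,
\[
K_\theta(P)(x)\lesssim A_0^p\theta^3D^{p-3}
\le A_0^p\theta^\alpha\dist(x,\mathcal Z)^{p-\alpha}.
\]
The set $\mathcal Z$ has at most two points and $(\alpha-p)\rho<1$, so
\eqref{Kpoly} follows.

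\emph{Step 3: iteration.} Let $0<\ell\le1$ and
$f_\ell=\chi(-i\ell\partial_x)f$. Since $\sigma<3$, the hypothesis and the
characterization of Besov spaces by differences give
\[
\|f-f_\ell\|_{L^{p\rho}}+\ell^3\|\partial_x^3f_\ell\|_{L^{p\rho}}
\lesssim\ell^\sigma .
\]
Partition $\R$ into intervals $J=[x_J,x_J+\ell)$, and put $J^*=[x_J,x_J+4\ell]$.
For each $y$, let $P_J$ be the quadratic Taylor polynomial of $f_\ell(\cdot,y)$
at $x_J$, and put
\[
e_J=\|f-P_J\|_{L^{p\rho}(J^*)},\qquad n_J=\|f\|_{L^{p\rho}(J^*)}+e_J .
\]
By Taylor's formula with integral remainder,
\[
\Big(\int\sum_Je_J^{p\rho}\,dy\Big)^{1/(p\rho)}\lesssim\ell^\sigma,\qquad
\Big(\int\sum_Jn_J^{p\rho}\,dy\Big)^{1/(p\rho)}\lesssim1 .
\]
Apply \eqref{Kstable} with $h=\theta\ell$ to pass from $f$ to $P_J$, then the
rescaled form of \eqref{Kpoly}, and then \eqref{Kstable} with $h=\ell$ to return
to $f$. With H\"older's inequality, this gives
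\[
\|K_{\theta\ell}(f)\|_{L^\rho(J)}\lesssim
\theta^\alpha\|K_\ell(f)\|_{L^\rho(J)}+n_J^{p-\gamma}e_J^\gamma .
\]
Take the $\ell^\rho$ norm in $J$ and the $L^\rho$ norm in $y$. The bounded
function $\Psi(\ell)=\|K_\ell(f)\|_{L^\rho}$ then satisfies
$\Psi(\theta\ell)\le C\theta^\alpha\Psi(\ell)+C\ell^{\gamma\sigma}$, and Lemma
\ref{iterate} applies.
\end{proof}

For second differences, define
\[
H(z,w)=|w|^2(|z|+|w|)^{p-2},\qquad H(0,0)=0 .
\]
Then
\begin{equation}\label{second}
|\delta_h^2F(f)|\lesssim M_h(f)^{p-1}|\delta_h^2f|+H(f,\delta_hf).
\end{equation}
To see this, let $z=f(x)$ and $w=\delta_hf(x)$. Replacing $f(x+2h)$ by $z+2w$
produces the first term. The remaining expression $F(z+2w)-2F(z+w)+F(z)$ is
$O(|w|^p)$ if $|w|\ge|z|/4$, and is $O(|w|^2|z|^{p-2})$ otherwise.

\begin{corollary}\label{compose}
Let $(Y,\rho)$ be $(L^q,q)$ or $(L^\infty L^2,2)$. If $v\in\Lambda^s(Y)$,
$0<\sigma\le s-\frac2p$, and $\sigma<p+\frac1\rho$, then
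$F(v)\in\Lambda^\sigma(Y)$.
\end{corollary}

\begin{proof}
Let $Y_p$ be $L^{pq}$ or $L^\infty L^{2p}$ respectively. By (B3),
$v\in\Lambda^\sigma(Y_p)$, so $F(v)\in Y$. Since $\sigma<p+\frac12$, we have
$\sigma<3$ and $\sigma<2\gamma$. Apply Lemma \ref{third} in the variable $x_j$
with $\nu=\sigma$, at each fixed time if $Y=L^\infty L^2$. This gives
$\|\delta_{j,h}^3F(v)\|_Y\lesssim h^\sigma$.

For the time differences, use \eqref{second} and
$H(v,\delta_hv)\lesssim M_h(v)^{p-\gamma}|\delta_hv|^\gamma$. Since
$v\in\Lambda^{\sigma/\gamma}(Y_p)$ and $\sigma/\gamma<2$,
\[
\|\delta_h^2F(v)\|_Y\lesssim\|\delta_h^2v\|_{Y_p}+\|\delta_hv\|_{Y_p}^\gamma
\lesssim h^{\sigma/2}.
\]
The result follows from (B1).
\end{proof}

\subsection{Time differences averaged in space}\label{ss22}

In this subsection $d\ge12$, so that $p\le\frac43$ and $\frac74\le a<2<q$. The
function $H$ is increasing in $|w|$ and satisfies
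\begin{gather}
H(z,w)\le|w|^\beta|z|^{p-\beta}\qquad(p\le\beta\le2),\label{Hbeta}\\
H(z,w+w')\lesssim H(z,w)+H(z,w'),\qquad
H(z,w)\lesssim H(z',w)+|z-z'|^p.\label{Hstable}
\end{gather}
For the last inequality, use $H\le|w|^p$ when $|w|\le|z-z'|$, and
$|z|+|w|\sim|z'|+|w|$ otherwise.

Fix $j$, write $x=x_j$, and let $y\in\R^{d-1}$ denote the other spatial
variables. Define
\[
H_r(g)=H\big(g,\,r^2\min(|g_t|,|g_{xx}|)\big),\qquad
A_rG(t,x,y)=\frac1{2r}\int_{-r}^rG(t,x+x',y)\,dx' .
\]
We write $H_r^j$ and $A_r^j$ when $j$ matters. The goal is a bound of order
$r^{s_+}$ for $A_rH_r(g)$ in $L^a$. It is first proved on a rectangle where
$g_t$ and $g_{xx}$ are both nearly constant.

\begin{lemma}\label{good}
Let $g(t,x)$ be smooth on $R=[0,1]^2$. Suppose there are $\mu_1,\mu_2\in\C$ with
$|g_t-\mu_1|\le|\mu_1|/10$ and $|g_{xx}-\mu_2|\le|\mu_2|/10$ on $R$. Then for all
$r>0$,
\[
\|A_r(1_RH_r(g))\|_{L^a(\R^2)}\le C(d)\,r^{s_+}\min(|\mu_1|,|\mu_2|)^p .
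\]
\end{lemma}

\begin{proof}
We may assume that $\mu=\min(|\mu_1|,|\mu_2|)$ is positive. The quantity
\[
\eta(t)=\min_{x\in[0,1]}\big(|g(t,x)|+|g_x(t,x)|^2/|\mu_2|\big)
\]
measures how far $g(t,\cdot)$ is from having a double zero. We first show that
\begin{equation}\label{timelevel}
|\{t\in[0,1]:\eta(t)\le\epsilon\}|\lesssim\epsilon/|\mu_1| .
\end{equation}
Let $t$ and $t'$ lie in this set, with the minima attained at $x$ and $x'$. Put
$T=|\mu_1||t-t'|$ and $X=|\mu_2|(x-x')^2/2$. Compute $g(t,x')$ in two ways, by
integrating in time from $(t',x')$ and by Taylor's formula from $(t,x)$. This
gives
\[
\big|\mu_1(t-t')-\tfrac12\mu_2(x-x')^2\big|
\le2\epsilon+(2\epsilon X)^{1/2}+\tfrac1{10}(T+X).
\]
Exchanging the two points gives the same bound with $t-t'$ replaced by $t'-t$.
Adding and subtracting, we see that $T$ and $X$ are each bounded by the right
side. Hence $T+X\lesssim\epsilon$, which proves \eqref{timelevel}.

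Next, for fixed $t$ with $\eta=\eta(t)>0$, we show that
\begin{equation}\label{spacelevel}
|\{x\in[0,1]:|g(t,x)|\le\epsilon\}|\lesssim\epsilon\,(|\mu_2|\eta)^{-1/2}.
\end{equation}
The real functions $g^\pm=\operatorname{Re}(e^{\pm i\pi/4}\bar\mu_2g/|\mu_2|)$
satisfy
\[
|g^\pm|\le|g|,\qquad g^\pm_{xx}\ge|\mu_2|/2,\qquad
(g_x^+)^2+(g_x^-)^2=|g_x|^2 .
\]
By the lower bound on $g^+_{xx}$, the set in \eqref{spacelevel} has measure
$O((\epsilon/|\mu_2|)^{1/2})$. This suffices if $\epsilon\ge\eta/2$. If
$\epsilon<\eta/2$, then $|g_x|^2\ge|\mu_2|\eta/2$ on the set, so at each of its
points one of $|g_x^\pm|$ is at least $c=\frac12(|\mu_2|\eta)^{1/2}$. By
convexity, $\{|g^\pm|\le\epsilon,\ |g_x^\pm|\ge c\}$ has measure at most
$4\epsilon/c$. This proves \eqref{spacelevel}.

Let $b=1/(2-p)$, so that $1<b\le\frac32<a$. By \eqref{spacelevel}, the function
$1_R|g|^{p-2}$ has weak $L^b_x$ quasinorm $O((|\mu_2|\eta(t))^{(p-2)/2})$ at time
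$t$. By Young's inequality for weak Lebesgue spaces, $A_r$ maps
$L^{b,\infty}(\R)$ to $L^a(\R)$ with norm $O(r^{1/a-1/b})$. Since
$H_r(g)\lesssim r^4\mu^2|g|^{p-2}$ and $4+\frac1a-\frac1b=s_+$,
\[
\|A_r(1_RH_r(g))(t)\|_{L^a_x}\lesssim r^{s_+}\mu^2(|\mu_2|\eta(t))^{(p-2)/2}.
\]
Finally, $(2-p)a/2<1$, so \eqref{timelevel} gives
$\|\eta^{(p-2)/2}\|_{L^a(0,1)}\lesssim|\mu_1|^{(p-2)/2}$. The lemma follows
because $\mu^2|\mu_1\mu_2|^{(p-2)/2}\le\mu^p$.
\end{proof}

We now control the rectangles on which the hypothesis of Lemma \ref{good} fails.
For $\ell\in\{1,\frac12,\frac14,\dots\}$, let $\mathcal D_\ell$ be the dyadic grid
of rectangles in the $(t,x)$ plane with sides $\ell^2$ and $\ell$. Given a
continuous function $w$ and a value of $y$, call a rectangle $R$ \emph{bad for
$w$} if
\[
\osc_Rw>\tfrac1{10}\sup_R|w|,
\]
where $\osc_Rw$ is the diameter of $w(R,y)$.

\begin{lemma}\label{bad}
Let $w\in\Lambda^{p+1/q}(L^q)$ have compactly supported space-time Fourier
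transform. Then, with constants independent of this support,
\[
\int\sum_{R\in\mathcal D_1}\sup_R|w|^q\,dy\lesssim1,\qquad
Z(\ell):=\int\sum_{\substack{R\in\mathcal D_\ell\\R\text{ bad}}}
|R|\sup_R|w|^q\,dy\lesssim\ell^3 .
\]
\end{lemma}

\begin{proof}
Put $\sigma=p+\frac1q$, and note that $\frac3q<\sigma<2$. Let $w_n$ be the dyadic
pieces of $w$. The Plancherel--P\'olya inequality in $(t,x)$, applied on the grid
$\mathcal D_{2^{-n}}$, implies
\begin{equation}\label{PP}
\Big(\int\sum_{R\in\mathcal D_\ell}|R|\sup_R|w_n|^q\,dy\Big)^{1/q}
\lesssim\max(1,2^n\ell)^{3/q}\,2^{-n\sigma}.
\end{equation}
The same bound holds for $4^{-n}\partial_tw_n$ and $4^{-n}\partial_x^2w_n$.
Summing \eqref{PP} with $\ell=1$ proves the first claim, and that claim shows that
$Z$ is bounded.

Let $e_R(w)=\inf_{c_0,c_1\in\C}\sup_R|w-c_0-c_1x|$, which is subadditive in $w$.
For $2^n\ell\ge1$ use $e_R(w_n)\le\sup_R|w_n|$. For $2^n\ell<1$ use
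$e_R(w_n)\lesssim\ell^2\sup_R(|\partial_tw_n|+|\partial_x^2w_n|)$. Summing in $n$
gives
\begin{equation}\label{affine}
\int\sum_{R\in\mathcal D_\ell}|R|\,e_R(w)^q\,dy\lesssim\ell^{\sigma q}.
\end{equation}

Let $\theta\le2^{-8}$ be a power of two. Fix $y$ and $R\in\mathcal D_\ell$, and put
$A=\sup_R|w|$. Let $\Sigma_R$ be the sum of $|R'|\sup_{R'}|w|^q$ over the bad
$R'\in\mathcal D_{\theta\ell}$ contained in $R$. If $e_R(w)\ge\theta A$, then
$\Sigma_R\le\theta^{-q}|R|e_R(w)^q$.

Otherwise, there are $c_0,c_1$ with $|w-c_0-c_1x|\le\theta A$ on $R$, and
$|c_1|\ell\le4A$. Every $R'\subset R$ in $\mathcal D_{\theta\ell}$ then has
$\osc_{R'}w\le6\theta A$, so a bad one has $\sup_{R'}|w|\le60\theta A\le A/4$.
Suppose that there is a bad $R'$. Then $\osc_Rw\ge3A/4$, so $R$ is bad and
$|c_1|\ell\ge A/2$. All the bad $R'$ lie in the part of $R$ where
$|c_0+c_1x|\le61\theta A$, which has measure $O(\theta|R|)$. Hence
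$\Sigma_R\lesssim\theta^{q+1}|R|A^q$.

Summing over $R$, integrating in $y$, and using \eqref{affine}, we obtain
\[
Z(\theta\ell)\le C\theta^{q+1}Z(\ell)+C\theta^{-q}\ell^{pq+1}.
\]
Since $3<q+1<pq+1$, Lemma \ref{iterate} completes the proof.
\end{proof}

\begin{proposition}\label{average}
Let $d\ge12$, $0<s\le s_-$, and $v\in\Lambda^s(L^q)$. Then for $0<r\le1$,
\[
\|A_rH_r(\Pi_rv)\|_{L^a}\lesssim r^{(2\kappa-1)s}.
\]
\end{proposition}

\begin{proof}
We first show that if $g\in\Lambda^{s_-}(L^q)$ has compactly supported Fourier
transform, then, independently of the support,
\begin{equation}\label{normalized}
\|A_rH_r(g)\|_{L^a}\lesssim r^{s_+},\qquad0<r\le1 .
\end{equation}
By (B2), Lemma \ref{bad} applies to $g_t$ and to $g_{xx}$.

Fix $y$. Consider the dyadic rectangles which are bad for neither $g_t$ nor
$g_{xx}$, or which have $\ell<2r$. Let $\mathcal P$ be the collection of maximal
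such rectangles. It is a partition of the plane into rectangles with
$r\le\ell\le1$. For $R\in\mathcal P\cap\mathcal D_\ell$, put
$\mu_R=\min(\sup_R|g_t|,\sup_R|g_{xx}|)$. Then
\begin{equation}\label{oneR}
\|A_r(1_RH_r(g))\|_{L^a(\R^2)}^a\lesssim(r/\ell)^{as_+}|R|(\ell^2\mu_R)^q .
\end{equation}
If $\ell<2r$, this follows from $H_r(g)\le(r^2\mu_R)^p$. Otherwise it is Lemma
\ref{good} after a parabolic rescaling, with $\mu_1$ and $\mu_2$ taken to be
values of $\ell^2g_t$ and $\ell^2g_{xx}$ of largest modulus on $\overline R$.

Each $R\in\mathcal P$ has width at least $r$, so at most four of the functions
$A_r(1_RH_r(g))$ are nonzero at any point. If $\ell<1$, then the parent of $R$ is
bad for some $w\in\{g_t,g_{xx}\}$, and $\mu_R$ is at most the supremum of $|w|$ on
the parent. Thus Lemma \ref{bad} gives, for every dyadic $\ell\le1$,
\[
\int\sum_{R\in\mathcal P\cap\mathcal D_\ell}|R|\mu_R^q\,dy\lesssim\ell^3 .
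\]
Since $as_+=q+2a+1$, summing \eqref{oneR} gives
\[
\|A_rH_r(g)\|_{L^a}^a\lesssim r^{as_+}\sum_\ell\ell^{\,q+2-2a}.
\]
The sum converges because $a<2<q$. This proves \eqref{normalized}.

Now let $f=\Pi_rv$ and $L=r^{1-s/s_-}\in[r,1]$. For $\ell\le r/2$ we have
$\Pi_\ell f=f$. For $r/2\le\ell\le1$,
\[
\|f-\Pi_\ell f\|_{L^q}\lesssim\ell^s\lesssim\ell^{s_-}r^{s-s_-}=(\ell/L)^{s_-}.
\]
Hence $g(t,\cdot)=L^{d/2}f(L^2t,L\,\cdot)$ is bounded in $\Lambda^{s_-}(L^q)$,
uniformly in $r$. The function $H$ is homogeneous of degree $p$ and $pa=q$, so by
\eqref{normalized} and \eqref{exponents},
\[
\|A_rH_r(f)\|_{L^a}=\|A_{r/L}H_{r/L}(g)\|_{L^a}\lesssim(r/L)^{s_+}
=r^{(2\kappa-1)s}.\qedhere
\]
\end{proof}

\section{Global bounds for initial data in $H^s$}\label{s3}

The aim is now to bound $\W(t,t_0)$ on $H^s$, uniformly in both times.
Throughout this section, $v$ is a global solution of the equation in
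\eqref{NLS}. In Subsection \ref{ss31} it is shown to have space-time regularity
$2$. In Subsection \ref{ss32} regularity $s$ is improved to regularity
$\kappa s$. The $L^q$ regularity can be raised in this way to any value below
$s_-$, and one further step brings the $L^\infty L^2$ regularity to any value
below $\kappa s_-=s_*$. In Subsection \ref{ss33} the resulting Besov bound is
converted into an $H^s$ bound.

\subsection{From $H^2$ to $\Lambda^2$}\label{ss31}

\begin{lemma}\label{base}
If $v(0)\in H^2$, then $v\in\Lambda^2(L^q)\cap\Lambda^2(L^\infty L^2)$.
\end{lemma}

\begin{proof}
Applying \eqref{lip} to $v$ and its spatial translates gives
$\|\nabla v\|_S\lesssim1$. For an $H^1$-subcritical power, an $H^1$ solution with
data in $H^2$ belongs to $C_tH^2\cap C^1_tL^2$ throughout its lifespan
(\cite{Kato}, \cite[Section 5.3]{Cazenave}). So \eqref{lip}, applied to time
translates, gives
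\[
\|\partial_tv\|_S\lesssim\|\Delta v(0)\|_{L^2}+\|v(0)\|_{L^{2p}}^p\lesssim1 .
\]

By Sobolev embedding, $V=|v(t)|^{p-1}$ is bounded in $L^n(\R^d)$, where
$n=\frac{d^2}{2(d-2)}$. Here $n\ge4>q$ and $n>\frac d2$. For $\zeta>0$, the
inequalities of H\"older and Young show that $V(\zeta-\Delta)^{-1}$ has norm
$O(\zeta^{\frac d{2n}-1})$ on both $L^2(\R^d)$ and $L^q(\R^d)$. Fix $\zeta$,
independent of $t$, so that both norms are at most $\frac12$. The equation can be
written as
\[
\big(1+\lambda V(\zeta-\Delta)^{-1}\big)(\zeta-\Delta)v=\zeta v+i\partial_tv .
\]
The Neumann series for the inverse converges in $L^2\cap L^q$, so
$\|(\zeta-\Delta)v\|_S\lesssim1$. Thus $\|\delta_h^2v\|_S\lesssim h$ and
$\|P_Nv\|_S\lesssim N^{-2}$, and (B1) applies.
\end{proof}

\subsection{From $\Lambda^s$ to $\Lambda^{\kappa s}$}\label{ss32}

We first record how the equation exchanges space and time regularity.

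\begin{lemma}\label{exchange}
Let $k\in\{2,3\}$ and $2<s<2k$.
\begin{enumerate}
\item If $v(0)\in H^s$ and $F(v)\in\Lambda^{s-2}(L^\infty L^2)$, then
$\|\delta_h^kv(0)\|_{L^2}\lesssim h^{s/2}$ for $0<h\le1$.
\item Let $Y$ be $L^q$ or $L^\infty L^2$. If $F(v)\in\Lambda^{s-2}(Y)$ and
$\|\delta_h^kv\|_Y\lesssim h^{s/2}$ for $0<h\le1$, then $v\in\Lambda^s(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=e^{ih\Delta}-1$. By Duhamel's formula,
\[
(\delta_h-U)v(t)=-i\lambda\int_0^he^{i(h-t')\Delta}F(v)(t+t')\,dt' .
\]
The operators $\delta_h$ and $U$ commute, so
\begin{equation}\label{identity}
\delta_h^kv(t)-U^kv(t)=-i\lambda\sum_{l=0}^{k-1}\int_0^he^{i(h-t')\Delta}
U^l\delta_h^{k-1-l}F(v)(t+t')\,dt' .
\end{equation}
On the $n$th dyadic piece of $F(v)$, each factor of $U$ or $\delta_h$ gains
$O(\min(1,4^nh))$ in $L^\infty L^2$. Under the hypotheses of (1), the $L^2$ norm
of \eqref{identity} at any time is therefore at most
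\[
Ch\sum_{n\ge0}\min(1,4^nh)^{k-1}2^{-n(s-2)}\lesssim h^{s/2}.
\]
Also $\|U^kv(0)\|_{L^2}\lesssim h^{s/2}\|v(0)\|_{H^s}$. This proves (1).

For (2), apply $P_N$ to \eqref{identity} with $h=(16dN^2)^{-1}$. On the support
of the symbol of $P_N$ we have $\frac1{16d}\le h|\xi|^2\le1$. On functions with
this frequency support, $U$, $U^{-1}$ and $e^{i(h-t')\Delta}$ act as convolutions
with kernels which are uniformly bounded in $L^1$. Hence
\[
\|P_Nv\|_Y\lesssim\|\delta_h^kv\|_Y+h\|P_NF(v)\|_Y\lesssim N^{-s},
\]
and (B1) applies.
\end{proof}

\begin{lemma}\label{step}
Let $2/\kappa<s<s_-$. Suppose that
$v\in\Lambda^s(L^q)\cap\Lambda^s(L^\infty L^2)$ and $v(0)\in H^{\kappa s}$. Then
$v\in\Lambda^{\kappa s}(L^\infty L^2)$. If $\kappa s<s_-$, then also
$v\in\Lambda^{\kappa s}(L^q)$.
\end{lemma}

\begin{proof}
By \eqref{exponents}, $s>\max(\frac2p,1)$ and $2<\kappa s<s_*$. Moreover,
\[
(\kappa-1)s<\frac1{d+2}<\frac8{d+4}=2-\frac2p,
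\]
so that $\kappa s-2\le s-\frac2p$. By Corollary \ref{compose}, $F(v)$ belongs to
$\Lambda^{\kappa s-2}(L^\infty L^2)$, and it belongs to
$\Lambda^{\kappa s-2}(L^q)$ if $\kappa s<s_-$.

Let $k=3$ if $d\le11$ and $k=2$ if $d\ge12$. In both cases $s_*<2k$. Part (1) of
Lemma \ref{exchange} gives
\begin{equation}\label{initial}
\|\delta_h^kv(0)\|_{L^2}\lesssim h^{\kappa s/2}.
\end{equation}
By part (2) of the same lemma, it remains only to prove that
\begin{equation}\label{target}
\|\delta_h^kv\|_S\lesssim h^{\kappa s/2},\qquad0<h\le1 .
\end{equation}

\emph{The case $d\le11$.} Here $p\ge\frac{15}{11}$, so
$\frac p2+\frac1a=\frac p2+\frac p{p+1}\ge\frac{180}{143}>\frac54$. Hence
\[
\frac{\kappa s}2<\frac p2+\frac54<\min\Big(3,p+\frac1a\Big).
\]
Apply Lemma \ref{third} in the time variable, with $\rho=a$, $\sigma=s/2$ and
$\nu=\kappa s/2$. It shows that $w=\delta_h^3v$ satisfies
\[
|(i\partial_t+\Delta)w|\lesssim M_h(v)^{p-1}|w|+K_h(v),\qquad
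\|K_h(v)\|_{L^a}\lesssim h^{\kappa s/2}.
\]
Since $\|M_h(v)\|_{L^q}\lesssim1$, Lemma \ref{linear} and \eqref{initial} give
\eqref{target}.

\emph{The case $d\ge12$.} Let $r=h^{1/2}$ and $f=\Pi_rv$. We write $E$ for any
nonnegative function with $\|E\|_{L^q}\lesssim r^s$. Then $|v-f|\le E$. Since
$s<4$, Taylor's formula and (B2) give $|\delta_hv-hf_t|\le E$. We also have
\[
h|\Pi_rF(v)-F(v)|\le E .
\]
For $s\le2$ this holds because $F(v)\in L^q$ by (B3). For $s>2$ it holds because
$F(v)\in\Lambda^{s-2}(L^q)$ by Corollary \ref{compose}.

The equation $if_t+\Delta f=\lambda\Pi_rF(v)$ now gives
\[
h|f_t|\le h\sum_j|\partial_j^2f|+h|v|^p+E .
\]
This remains true when each $|\partial_j^2f|$ is replaced by
$\min(|f_t|,|\partial_j^2f|)$, since the inequality is trivial if one of the
minima equals $|f_t|$. By \eqref{Hstable} and $H(z,w)\le|w|^p$,
\begin{equation}\label{split}
H(v,\delta_hv)\lesssim\sum_{j=1}^dH_r^j(f)+H(v,h|v|^p)+E^p .
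\end{equation}

The last term is $O(r^{ps})$, and hence $O(r^{\kappa s})$, in $L^a$. For the
middle term, apply \eqref{Hbeta} with $\beta=\max(p,\kappa s/2)\in[p,2]$ to get
\[
H(v,h|v|^p)\le h^\beta|v|^{p+(p-1)\beta}.
\]
The exponent $n=a(p+(p-1)\beta)$ satisfies $n\ge q$ and
\[
(d+2)\Big(\frac1q-\frac1n\Big)=\frac{2\beta}{p+(p-1)\beta}
\le\frac{2\beta}{p^2}=\max\Big(\frac2p,\frac{\kappa s}{p^2}\Big)<s .
\]
By (B3), $v\in L^n$. So the middle term is also $O(r^{\kappa s})$ in $L^a$.

The first terms in \eqref{split} have to be averaged in space, and the average is
supplied by a frequency projection. Let $N=r^{-\kappa}$, so that $Nr\ge1$, and let
$w=P_{\le N}\delta_h^2v$. By the assumed regularity of $v$,
\begin{equation}\label{tail}
\|\delta_h^2v-w\|_S\lesssim N^{-s}=r^{\kappa s}.
\end{equation}
The kernel $\Phi_N$ of $P_{\le N}$ satisfies
$|\Phi_N(x)|\lesssim\prod_jN\langle Nx_j\rangle^{-2}$, and
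\[
N\langle Nx_j\rangle^{-2}\le N\langle x_j/r\rangle^{-2}
\lesssim Nr\sum_{l\in\mathbb Z}\langle l\rangle^{-2}\frac1{2r}1_{\{|x_j-lr|\le r\}} .
\]
Therefore, by Minkowski's inequality and Proposition \ref{average},
\[
\big\||\Phi_N|*H_r^j(f)\big\|_{L^a}\lesssim Nr\,\|A_r^jH_r^j(f)\|_{L^a}
\lesssim r^{1-\kappa+(2\kappa-1)s}.
\]
The exponent equals $\kappa s+(\kappa-1)(s-1)$, which is at least $\kappa s$.
Combining this with \eqref{second}, \eqref{split} and \eqref{tail}, we find that
for every interval $I$,
\[
\|(i\partial_t+\Delta)w\|_{L^a(I)}=\|P_{\le N}\delta_h^2F(v)\|_{L^a(I)}
\lesssim\|M_h(v)\|_{L^q(I)}^{p-1}\|w\|_{L^q(I)}+r^{\kappa s}.
\]
Lemma \ref{linear} and \eqref{initial} give $\|w\|_S\lesssim r^{\kappa s}$.
Together with \eqref{tail}, this proves \eqref{target}.
\end{proof}

\subsection{$\W(t,t_0):H^s\to H^s$}\label{ss33}

\begin{lemma}\label{besov}
Let $2<\sigma<s_*$ and $f\in B_m\cap H^\sigma$. For all $N>0$ and all
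$t,t_0\in[-\infty,\infty]$,
\[
\|P_N\W(t,t_0)f\|_{L^2}\le C(d,\sigma,m)\,N^{-\sigma}\|f\|_{\dot H^\sigma}.
\]
\end{lemma}

\begin{proof}
By continuity in $L^2$ we may assume that $t$ and $t_0$ are finite. The linear
flow preserves both norms in the estimate, so by time translation we may take
$t_0=0$. The scaling $v\mapsto L^{d/2}v(L^2t,Lx)$ preserves the equation, the mass
and the estimate. We may therefore assume that $\|f\|_{\dot H^\sigma}=1$, and then
$\|f\|_{H^\sigma}\lesssim1$.

Let $v$ be the solution with $v(0)=f$, and let $n\ge1$ be the least integer with
$\kappa^{-n}\sigma\le2$. The numbers
$\kappa^{-n}\sigma,\dots,\kappa^{-1}\sigma$ all lie in $(2/\kappa,s_-)$. Starting
from Lemma \ref{base}, apply Lemma \ref{step} with $s$ equal to each of them in
turn. This bounds $v$ in $\Lambda^\sigma(L^\infty L^2)$, which gives the estimate
for $N\ge1$. For $N\le1$ it follows from conservation of mass.
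\end{proof}

We now interpolate between Lemma \ref{besov} and the Lipschitz bound in $L^2$, by
the method of Tartar \cite{Tartar} and Bona and Scott \cite{BS}.

\begin{proposition}\label{sobolev}
Let $0<s<s_*$. For $f\in B_m\cap H^s$ and $t,t_0\in[-\infty,\infty]$,
\[
\|\W(t,t_0)f\|_{\dot H^s}\le C(d,s,m)\|f\|_{\dot H^s}.
\]
The map $(t,t_0,f)\mapsto\W(t,t_0)f$ is continuous from
$[-\infty,\infty]^2\times(B_m\cap H^s)$ to $H^s$.
\end{proposition}

\begin{proof}
Choose $\sigma$ with $\max(2,s)<\sigma<s_*$. Let $f^N\in B_m$ be the Fourier
restriction of $f$ to $\{|\xi|\le N\}$. By the Lipschitz bound and Lemma
\ref{besov},
\[
\|P_N\W(t,t_0)f\|_{L^2}\lesssim\|f-f^N\|_{L^2}+N^{-\sigma}\|f^N\|_{\dot H^\sigma}
\lesssim c_N(f),
\]
where $c_N(f)=\|\min(1,|\xi|/N)^\sigma\hat f\|_{L^2}$. Since $0<s<\sigma$,
\[
\sum_{N\in2^{\mathbb Z}}N^{2s}c_N(f)^2\sim\|f\|_{\dot H^s}^2 ,
\]
which proves the bound.

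If $f_n\to f$ in $H^s$, then $\sum_{N\ge N_0}N^{2s}c_N(f_n)^2\to0$ as
$N_0\to\infty$, uniformly in $n$. So the high frequencies of $\W(t,t_0)f_n$ are
small in $H^s$, uniformly in $n$, $t$ and $t_0$. Joint continuity in $H^s$
therefore follows from joint continuity in $L^2$.
\end{proof}

Part (2) of Theorem \ref{main} follows, because
$e^{-it\Delta}u(t)=\W(t,0)u_0$, $u_\pm=\W(\pm\infty,0)u_0$, and the inverse of
$\W(\pm\infty,0)$ is $\W(0,\pm\infty)$.

\section{Scattering in $H^{0,s}$}\label{s4}

Proposition \ref{sobolev} allows infinite times, so it can be transferred
directly to the weighted spaces.

\begin{corollary}\label{weighted}
Let $0<s<s_*$. For $f\in B_m\cap H^{0,s}$ and $t,t_0\in[-\infty,\infty]$,
\[
\big\||x|^s\W(t,t_0)f\big\|_{L^2}\le C(d,s,m)\big\||x|^sf\big\|_{L^2}.
\]
The map $(t,t_0,f)\mapsto\W(t,t_0)f$ is continuous from
$[-\infty,\infty]^2\times(B_m\cap H^{0,s})$ to $H^{0,s}$. In particular, part (1)
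of Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
For $t,t_0\in[0,\infty]$, this is Proposition \ref{sobolev} combined with
\eqref{conj}. For $t,t_0\in[-\infty,0]$, use \eqref{reverse}. In general, write
$\W(t,t_0)=\W(t,0)\W(0,t_0)$.
\end{proof}

It remains to show that $s_*$ cannot be reached. As in \cite{CDW,PT}, the
obstruction is a hyperplane on which the solution vanishes to first order. Since
scattering concerns large times, we have to check that this obstruction is
present at all times.

\begin{proposition}\label{sharp}
Let $u_0=\varepsilon x_1e^{-|x|^2}$ with $\varepsilon>0$ sufficiently small. Every
nonempty open interval contains a time $t$ at which $u(t)\notin H^{s_*}_{loc}$ and
$e^{-it\Delta}u(t)\notin H^{0,s_*}$.
\end{proposition}

\begin{proof}
Since $u(-t)=\overline{u(t)}$, it is enough to consider intervals in
$(0,\infty)$. If $t>0$ and $e^{-it\Delta}u(t)\in H^{0,s_*}$, then the
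pseudoconformal transform satisfies $v(-1/t)\in H^{s_*}$, and so
$u(t)\in H^{s_*}_{loc}$ by \eqref{pc}. It therefore suffices to prove the first
assertion.

Write $x=(x_1,x')$. By uniqueness, $u$ is odd in $x_1$. By Proposition
\ref{sobolev}, $u\in C(\R;H^3)$. So the trace $b(t,x')=\partial_1u(t,0,x')$ is
continuous in $t$ with values in $L^2(\R^{d-1})$.

We claim that $b(t)\ne0$ for every $t>0$. The Strichartz estimate and
\eqref{lip}, with $\tilde u=0$, give
$\|\W(t,t_0)f-f\|_{L^2}\lesssim\|f\|_{L^2}^p$. Interpolating with the $H^3$ bound,
\begin{equation}\label{nearlinear}
\|\W(t,t_0)f-f\|_{H^2}\lesssim\|f\|_{H^3}^{1+(p-1)/3}.
\end{equation}
For $c>0$ we have
\[
e^{it\Delta}\big(x_1e^{-c|x|^2}\big)
=(1+4ict)^{-1-d/2}\,x_1e^{-c|x|^2/(1+4ict)} .
\]
The trace of $\partial_1$ of this function on $\{x_1=0\}$ has $L^2$ norm bounded
below for $|t|\le1$. This trace map is bounded on $H^2$, so \eqref{nearlinear}
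proves the claim for $t\le1$ when $\varepsilon$ is small. For $t\ge1$, use
\[
v(\tau)=e^{i\tau\Delta}\W(\tau,-\infty)\G u_0,\qquad\tau=-1/t\in[-1,0).
\]
The function $\G u_0$ is a fixed nonzero multiple of
$\varepsilon y_1e^{-|y|^2/16}$, so the same argument shows that
$\partial_1v(\tau,0,\cdot)\ne0$. By \eqref{pc}, $b(t)\ne0$.

Suppose now that $u(t)\in H^{s_*}_{loc}$ for all $t$ in an interval. After
shrinking the interval, there is a ball $B\subset\R^{d-1}$ on which none of the
$b(t)$ vanishes identically. Let $\phi\in C_c^\infty(\R^d)$ equal one on
$[-1,1]\times B$. The sets $\{t:\|\phi u(t)\|_{H^{s_*}}\le n\}$ are closed, so by
Baire's theorem $\phi u$ is bounded in $H^{s_*}$ on some open subinterval $J$.
Choose $\psi\in C_c^\infty(J\times B)$ with
$c_0=\iint F(b)\psi\,dt\,dx'\ne0$, and put
\[
G(x_1)=\iint F(u(t,x_1,x'))\psi(t,x')\,dt\,dx' .
\]
For $|x_1|<1$, the equation gives
\[
\lambda G=\partial_1^2\iint\phi u\,\psi\,dt\,dx'
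+\iint\phi u\,(-i\partial_t+\Delta_{x'})\psi\,dt\,dx' .
\]
Thus $G$ agrees near the origin with a function $\tilde G\in H^{p+1/2}(\R)$.
Since $0<p<3$, the Cauchy--Schwarz inequality gives
\[
\|\delta_h^3\tilde G\|_{L^\infty}\lesssim
\int\min(1,|h\xi|)^3\,|\widehat{\tilde G}(\xi)|\,d\xi
\lesssim h^p\|\tilde G\|_{H^{p+1/2}} .
\]
By density of Schwartz functions, the left side is in fact $o(h^p)$ as $h\to0$.

On the other hand,
\[
H^3(\R^d)\subset H^2\big(\R;H^1(\R^{d-1})\big)\subset C^{1,1/2}\big(\R;L^p(B)\big),
\]
where we used that $p\le2$ unless $d-1=2$. So $G$ is continuous, and
$u(t,x_1,\cdot)/x_1\to b(t)$ in $L^p(B)$ as $x_1\to0$, uniformly in $t$. It follows
that $G(x_1)=c_0|x_1|^{p-1}x_1+o(|x_1|^p)$, and hence
\[
\delta_h^3G(-h)=G(2h)-3G(h)+3G(0)-G(-h)=c_0(2^p-2)h^p+o(h^p).
\]
Since $p>1$, this is a contradiction.
\end{proof}

This proves part (3) and completes the proof of Theorem \ref{main}.

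\begin{remark}
Proposition \ref{sharp} rules out convergence of the profile in $H^{0,s_*}$. It
makes no claim about the decay of the limits $u_\pm$ themselves.
\end{remark}

\end{document}
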